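\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\Hu}{\mathcal{H}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\title{The asymptotic diameter of the Hurwitz graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Hurwitz graph} has as vertices the minimal factorisations of a full
cycle into transpositions, and its edges are given by Hurwitz moves.  In 2014
Adin and Roichman showed that its radius is $\binom{n-1}{2}$, and they placed its
diameter between the radius and $3/2$ times the radius.  We close this gap
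asymptotically: the diameter is $\binom{n-1}{2}+O(n^{3/2})$.  This proves the
leading term of their conjecture on the diameter, though not its linear error
term.  The proof sorts two given factorisations into the same monotone
factorisation, relative to an order on the symbols that is built from the pair
using planar separators.  We also show that the diameter exceeds the radius by at
least $\lfloor (n-1)/4\rfloor$.  Finally, we extend the asymptotic formula to the
reflection groups of types $B$ and $D$, and to factorisations of any genus $o(n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Any two factorisations of a full cycle into the same number of transpositions are
related by a sequence of Hurwitz moves.  This fact goes back to Clebsch
\cite{clebsch}, and the subject of this article is how long the sequence has to
be.  For minimal factorisations the question was raised by Adin and Roichman
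\cite{AR}, who answered it up to a factor of $3/2$.  We find the answer
asymptotically.  Our main tool is a device of Campion Loth and Rattan \cite{CLR}:
monotone factorisations make sense relative to any order on the symbols, and the
order may be chosen after looking at the input.

Notation is fixed in Section \ref{sec:basics}.  Earlier work is discussed in
Sections \ref{sec:graph} (the Hurwitz graph) and \ref{sec:monotone} (monotone
factorisations).  We state our results in Section \ref{sec:main} and comment on
them in Section \ref{sec:connect}.  The proofs occupy Sections \ref{sec:sort}
through \ref{sec:genus}, and Section \ref{sec:open} lists what remains open.

\subsection{Basics and notation}\label{sec:basics}

Let $n\geq 2$, let $\Sym{n}$ be the symmetric group on $[n]=\{1,\ldots,n\}$, and
set $c_n=(1\,2\,\cdots\,n)$.  Products are read from left to right.  For
involutions $\sigma$ and $\tau$ we write $\sigma^\tau=\tau\sigma\tau$.  A
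\emph{Hurwitz move} replaces two consecutive factors $(\sigma,\tau)$ of a
factorisation by $(\tau,\sigma^\tau)$ or by $(\tau^\sigma,\sigma)$.  These two
operations are mutually inverse.  They preserve the product of the two factors
and the group that they generate.

For $g\geq 0$, let $F_{n,g}$ be the set of tuples $f=(\tau_1,\ldots,\tau_m)$ of
$m=n-1+2g$ transpositions with product $c_n$.  We call $g$ the \emph{genus}.  The
members of $F_n:=F_{n,0}$ are the \emph{minimal} factorisations.  Viewing each
factor as an edge gives a connected multigraph $T(f)$ on $[n]$, which is a tree
when $g=0$.  Let $\pi_i(f)$ be the partition of $[n]$ into the components of the
graph with edges $\tau_1,\ldots,\tau_i$.  A Hurwitz move at positions $i,i+1$
leaves $\pi_j(f)$ unchanged for every $j\neq i$.

We use three classical results.  A partition of $[n]$ is \emph{noncrossing} if
there are no $a<b<c<d$ with $a,c$ in one block and $b,d$ in another.  The first
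result is due to Biane \cite{biane}; see also Stanley \cite{stanley}.

\begin{theorem}\label{thm:biane}
The map $f\mapsto(\pi_0(f),\ldots,\pi_{n-1}(f))$ is a bijection from $F_n$ to the
maximal chains of the lattice of noncrossing partitions of $[n]$.  Two
factorisations are related by one Hurwitz move if and only if their chains differ
in exactly one element.
\end{theorem}

Let $\prec$ be a total order on $[n]$.  A tuple $((a_1\,b_1),(a_2\,b_2),\ldots)$
with $a_i\prec b_i$ for all $i$ is \emph{strictly monotone relative to $\prec$}
if $b_1\prec b_2\prec\cdots$.  The next result is due to Jucys \cite{jucys}, up
to renaming the symbols.

\begin{theorem}\label{thm:jucys}
For every order $\prec$, exactly one member $M_\prec$ of $F_n$ is strictly
monotone relative to $\prec$.
\end{theorem}

The third result is the separator theorem of Lipton and Tarjan \cite{LT}, with
its extension to surfaces by Gilbert, Hutchinson and Tarjan \cite{GHT}.

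\begin{theorem}\label{thm:sep}
The vertices of a planar graph with $n$ vertices can be split into sets $A$, $B$
and $S$ so that no edge joins $A$ to $B$, both $|A|$ and $|B|$ are at most $2n/3$,
and $|S|\leq\sqrt{8n}$.  For a graph embedded in an orientable surface of genus
$\gamma$, the same holds with $|S|=O(\sqrt{(\gamma+1)n})$.
\end{theorem}

All constants implied by $O(\cdot)$ in this article are absolute.

\subsection{The Hurwitz graph}\label{sec:graph}

Let $\Hu_{n,g}$ be the graph on $F_{n,g}$ in which two factorisations are
adjacent if they are related by one Hurwitz move, and let $d$ denote distance in
it.  The \emph{Hurwitz graph} is $\Hu_n:=\Hu_{n,0}$.  Recall that the radius of a
graph is $\min_f\max_{f'}d(f,f')$, and its diameter is $\max_{f,f'}d(f,f')$.
Adin and Roichman \cite{AR} proved that
\begin{equation}\label{eq:AR}
  \rad\Hu_n=\binom{n-1}{2}
  \quad\text{and}\quad
  \binom{n-1}{2}\leq\diam\Hu_n\leq\frac32\binom{n-1}{2}.
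\end{equation}
They conjectured that the diameter exceeds the radius only by a term linear in
$n$.  To our knowledge the constant $3/2$ in \eqref{eq:AR} has not been lowered
since.

The definition extends to any finite real reflection group $W$ of rank $r$.  The
vertices of $\Hu(W)$ are the factorisations of a fixed Coxeter element into $r$
reflections, and the edges are again Hurwitz moves.  Heller and Schwer \cite{HS}
embedded the noncrossing partitions of $W$ in a spherical building.  They deduced
that the radius is at least $\binom r2$ in every type, and they gave a second
proof of equality in type $A$.

\subsection{Monotone factorisations}\label{sec:monotone}

Campion Loth and Rattan \cite{CLR} used Hurwitz moves to pass between monotone
factorisations relative to different orders; a related use of the braid group
appears in Do and Karev \cite{DK}.  The decisive step in \cite{CLR} is to let a
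star factorisation choose its own order, namely the order in which its symbols
first appear.  Hurwitz moves then bring it to a form that is monotone relative to
that order.

We apply this idea to distances.  The upper bound on the radius in \eqref{eq:AR}
comes from sorting every factorisation to one fixed vertex.  We show that each
$M_\prec$ can play the role of that vertex.  For a fixed order, the route from
$f$ to $f'$ through $M_\prec$ may have length as large as $2\binom{n-1}{2}$.
However, we are free to read $\prec$ from the pair $f,f'$, and a suitable choice
nearly halves this bound.

\subsection{Main results}\label{sec:main}

Our first result shows that the lower bound in \eqref{eq:AR} is asymptotically
correct, but is not exact for any $n\geq5$.

\begin{theorem}\label{thm:main}
For every $n\geq2$,
\[
  \binom{n-1}{2}+\Big\lfloor\frac{n-1}{4}\Big\rfloor
  \leq\diam\Hu_n\leq\binom{n-1}{2}+16\,n^{3/2}.
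\]
In particular, $\diam\Hu_n\sim\rad\Hu_n\sim n^2/2$.
\end{theorem}

The upper bound is proved in Sections \ref{sec:sort} and \ref{sec:order}, and the
lower bound in Section \ref{sec:lower}.  We stress that Theorem \ref{thm:main}
settles only the leading term of the conjecture of Adin and Roichman.  We do not
know whether $n^{3/2}$ can be replaced by $n$.

The same method handles the other two families of unbounded rank.  The next
theorem is proved in Section \ref{sec:BD}; its lower bound is that of \cite{HS}.

\begin{theorem}\label{thm:BD}
Let $W$ be of type $B_r$ or $D_r$, with $r\geq4$.  Then
\[
  \binom r2\leq\rad\Hu(W)\leq\binom r2+5r
  \quad\text{and}\quad
  \diam\Hu(W)\leq\binom r2+16\,r^{3/2}+10r.
\]
\end{theorem}

Thus the radius and the diameter are both asymptotic to $r^2/2$ for irreducible
groups whose rank tends to infinity.  Our last result, proved in Section
\ref{sec:genus}, removes the assumption of minimality.

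\begin{theorem}\label{thm:genus}
For all $n\geq2$ and $g\geq0$,
\[
  \binom{n-1}{2}\leq\diam\Hu_{n,g}\leq
  \binom{n-1}{2}+O\big(n^{3/2}\sqrt{g+1}+g(n+g)\big).
\]
In particular, $\diam\Hu_{n,g}\sim n^2/2$ whenever $g=o(n)$.
\end{theorem}

\subsection{Connections to geometry and remarks on the main
results}\label{sec:connect}

A member of $F_{n,g}$ is the monodromy of a cover of the sphere by a surface of
genus $g$, totally ramified over infinity and simply branched elsewhere.  A
Hurwitz move exchanges two neighbouring branch points.  The connectedness of
$\Hu_{n,g}$ says that any two such covers can be deformed into each other, and
Theorem \ref{thm:genus} says how many exchanges are needed in the worst case.
Geometry enters the proof at one point.  The graphs $T(f)$ and $T(f')$ can be
drawn together on a surface of genus $2g$, so their union has small separators.

One may also enlarge $\Hu(W)$ by joining all factorisations that differ only in
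two consecutive positions.  This is the graph of maximal chains of noncrossing
partitions of $W$, and in type $A$ it is no larger.  Theorem \ref{thm:BD} holds
for it too.  Extra edges cannot increase distances, and the proof of the lower
bound applies without change.

\section{Sorting a factorisation into monotone order}\label{sec:sort}

In this section we compute the distance from any minimal factorisation to
$M_\prec$.  We make the definitions in every genus for later use.

Let $f\in F_{n,g}$ and fix an order $\prec$.  Call $\tau_i$ a \emph{link} if
$\pi_i(f)\neq\pi_{i-1}(f)$, and a \emph{spare} otherwise.  There are $n-1$ links
and $2g$ spares.  A link merges two blocks, so exactly one symbol ceases to be
the least element of its block.  This symbol is the \emph{label} of the link.
(For the natural order this is a standard labelling of the partition lattice; see
Bj\"orner \cite{bjorner}.)  Read from left to right, the labels form a word
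$w_\prec(f)$ that contains every symbol except the least exactly once.  Let
$\inv_\prec(f)$ be the number of pairs of letters that occur in $w_\prec(f)$ in
decreasing order.

The set of labels among the first $j$ factors depends only on $\pi_j(f)$.  A
Hurwitz move therefore either fixes $w_\prec(f)$ or exchanges two adjacent
letters, and so
\begin{equation}\label{eq:lip}
  d(f,f')\geq|\inv_\prec(f)-\inv_\prec(f')|.
\end{equation}
In $M_\prec$ the factor $(a_i\,b_i)$ has label $b_i$, so $\inv_\prec(M_\prec)=0$.

\begin{lemma}\label{lem:sort}
For every $f\in F_n$ and every order $\prec$, we have
$d(f,M_\prec)=\inv_\prec(f)$.
\end{lemma}

\begin{proof}
Let $x$ be the largest symbol under $\prec$.  The factor with label $x$ is the
first factor that contains $x$, say $(x\,y)$.  Suppose that it is not the last
factor, and let $\tau$ be the next one.  Since $T(f)$ is a tree,
$\tau\neq(x\,y)$.  Apply one of the Hurwitz moves
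\begin{equation}\label{eq:push}
\begin{aligned}
  ((x\,y),\tau)&\longmapsto(\tau,(x\,y)^\tau)
     &&\text{if $\tau$ does not contain $x$},\\
  ((x\,y),(x\,z))&\longmapsto((y\,z),(x\,y))
     &&\text{if $\tau=(x\,z)$}.
\end{aligned}
\end{equation}
In both cases the first factor containing $x$ is now one place further to the
right.  The letter $x$ of $w_\prec(f)$ has thus been exchanged with the next
letter, which is smaller, and $\inv_\prec$ has dropped by one.

Continue until $x$ occurs only in the last factor.  The other factors then form a
tree on $[n]\setminus\{x\}$.  Repeat the process on these factors with the
largest remaining symbol, and so on.  We end at a strictly monotone
factorisation, which is $M_\prec$ by Theorem \ref{thm:jucys}.  Every move lowered
$\inv_\prec$ by one, so we used $\inv_\prec(f)$ moves.  By \eqref{eq:lip} no
shorter path exists.
\end{proof}

For example, under the natural order $(1\,4)(2\,3)(1\,5)(2\,4)$ has the word
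$4352$, with four inversions.  It is sorted as follows:
\begin{align*}
  (1\,4)(2\,3)(1\,5)(2\,4)&\to(1\,4)(2\,3)(2\,4)(1\,5)
     \to(2\,3)(1\,4)(2\,4)(1\,5)\\
  &\to(2\,3)(1\,2)(1\,4)(1\,5)\to(1\,2)(1\,3)(1\,4)(1\,5).
\end{align*}

\section{Choosing the order, and the upper bound in Theorem
\ref{thm:main}}\label{sec:order}

We look for an order that is cheap for two factorisations at once.  It is natural
to try an order together with its reverse, in the hope that each pair of labels
is inverted in exactly one of them.  This fails, because the labels themselves
change with the order.  Instead we construct two orders that give the same labels
and are \emph{almost} the reverse of each other.

We first draw the two factorisations on one surface.  In genus $0$ this amounts
to the fact, found in Goulden and Yong \cite{GY}, that $T(f)$ is a noncrossing
tree: draw one tree inside a circle and the other outside it.

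\begin{lemma}\label{lem:embed}
If $f,f'\in F_{n,g}$, then $T(f)\cup T(f')$ embeds in an orientable surface of
genus $2g$.
\end{lemma}

\begin{proof}
Arrange the edges around each vertex of $T(f)$ in the order in which they occur
in $f$.  This defines a cellular embedding of $T(f)$ in an orientable surface.
At each vertex, mark the corner between the last edge and the first.

As we walk along a face, the positions of the edges in $f$ increase until we pass
a marked corner.  Hence every face contains a marked corner.  Starting from the
marked corner at $x$, the walk follows the successive images of $x$ under the
factors of $f$, so the next marked corner is at $c_n(x)$.  There is therefore one
face, and it visits the marked corners in the order $1,2,\ldots,n$.  By Euler's
formula the surface has genus $g$.

Remove from this face an open disc whose boundary meets $T(f)$ exactly at the
marked corners.  Do the same for $f'$, and glue the two surfaces along their
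boundaries so that equal symbols are identified.  The result is an orientable
surface of genus $2g$ containing both graphs.
\end{proof}

An \emph{elimination forest} of a graph is a rooted forest on the same vertex set
such that every edge of the graph joins a vertex to one of its ancestors.  Its
\emph{height} is the largest number of vertices on a path descending from a root.
The next lemma is the nested dissection method of George \cite{george} and of
Lipton, Rose and Tarjan \cite{LRT}.

\begin{lemma}\label{lem:forest}
A planar graph with $n$ vertices has an elimination forest of height at most
$16\sqrt n$.  A graph with $n$ vertices embedded in an orientable surface of
genus $\gamma$ has one of height $O(\sqrt{(\gamma+1)n})$.
\end{lemma}

\begin{proof}
Take $A$, $B$ and $S$ from Theorem \ref{thm:sep}.  By induction, take elimination
forests of the subgraphs induced on $A$ and on $B$.  Arrange $S$ in a descending
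path, and make the roots of the two forests children of its lowest vertex.  (If
$S$ is empty, simply take the union of the two forests.)  This is an elimination
forest.  In the planar case its height is at most
$\sqrt{8n}+16\sqrt{2n/3}<16\sqrt n$.  The same induction works in genus $\gamma$.
\end{proof}

The following proposition is the heart of the article.

\begin{proposition}\label{prop:order}
Let $f,f'\in F_{n,g}$, and suppose that $T(f)\cup T(f')$ has an elimination
forest of height $h$.  Then there is an order $\prec$ on $[n]$ such that
\[
  \inv_\prec(f)+\inv_\prec(f')\leq\binom{n-1}{2}+hn.
\]
\end{proposition}

\begin{proof}
Call two symbols \emph{related} if one is an ancestor of the other.  We claim
that every connected subgraph of $T(f)\cup T(f')$ has a \emph{top} vertex, that
is, one which is an ancestor of all its other vertices.  To see this, build the
subgraph one vertex at a time.  Suppose that $u$ is the current top, and that a
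new vertex $v$ is adjacent to an old vertex $u'$.  If $v$ is a descendant of
$u'$, then $u$ remains the top.  Otherwise $u$ and $v$ both lie on the path from
$u'$ to its root, and the higher of them is the new top.  This proves the claim.
In particular, the forest is a single tree.

Draw this tree in the plane.  Let $\prec_1$ be its depth-first preorder with
children visited from left to right, and let $\prec_2$ be its preorder with
children visited from right to left.  In both orders every vertex precedes its
descendants.  Two unrelated symbols are compared in opposite ways by $\prec_1$
and $\prec_2$.

Each block of each $\pi_i(f)$ is connected in $T(f)$.  Its least element under
either order is therefore its top vertex.  It follows that $w_{\prec_1}(f)$ and
$w_{\prec_2}(f)$ are the same word.  A pair of unrelated letters of this word is
an inversion for exactly one of the two orders.  A pair of related letters is an
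inversion for at most two, and there are at most $hn$ related pairs.  Hence
\[
  \inv_{\prec_1}(f)+\inv_{\prec_2}(f)\leq\binom{n-1}{2}+hn.
\]
The same inequality holds for $f'$.  Adding the two, we see that at least one of
$\prec_1$ and $\prec_2$ has the required property.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Let $f,f'\in F_n$.  By Lemmas \ref{lem:embed} and \ref{lem:forest}, we may apply
Proposition \ref{prop:order} with $h\leq16\sqrt n$.  For the resulting order,
Lemma \ref{lem:sort} gives
\begin{equation}\label{eq:upper}
  d(f,f')\leq\inv_\prec(f)+\inv_\prec(f')\leq\binom{n-1}{2}+16\,n^{3/2}.
\end{equation}
This is the desired bound.
\end{proof}

\section{The lower bound in Theorem \ref{thm:main}}\label{sec:lower}

We begin with the argument of Heller and Schwer \cite{HS}, phrased in terms of
linear algebra.  Let $W$ have rank $r$, and let $f$ be a vertex of $\Hu(W)$.  The
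roots of the factors of $f$ are linearly independent, by a lemma of Carter
\cite{carter}.  Let $V_i(f)$ be the span of the first $i$ of these roots.  A move
at positions $i,i+1$ changes no subspace other than $V_i(f)$.

Call $f$ and $f'$ \emph{opposite} if $V_i(f)\cap V_{r-i}(f')=0$ for all $i$.  In
$\Sym{n}$, where $r=n-1$, this says that the first $i$ factors of $f$ and the
first $r-i$ factors of $f'$ always form a spanning tree of $[n]$.

\begin{lemma}\label{lem:opp}
Opposite vertices of $\Hu(W)$ are at distance at least $\binom r2$, and every
vertex is opposite to some vertex.
\end{lemma}

\begin{proof}
Fix $f'$.  For a subspace $U$, let
\[
  J(U)=\{j\in[r]:U\cap V_j(f')\neq U\cap V_{j-1}(f')\}.
\]
This set has $\dim U$ elements, and it grows with $U$.  For any vertex $f$, let
$\mu_i$ be the element of $J(V_i(f))$ that is not in $J(V_{i-1}(f))$.  A move on
$f$ either fixes the permutation $\mu=\mu_1\cdots\mu_r$ or exchanges two adjacent
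entries.  If $f=f'$, then $\mu$ is increasing.  If $f$ is opposite to $f'$, then
$J(V_i(f))=\{r-i+1,\ldots,r\}$, so $\mu$ is decreasing.  This proves the first
claim.

For the second, move the last factor of $f$ to the front, conjugating the factors
that it passes.  Repeat this on the last $r-1$ factors, and so on.  The result
$f^*$ has $V_j(f^*)$ equal to the span of the last $j$ roots of $f$, so it is
opposite to $f$.
\end{proof}

Set $e(r)=\diam\Hu_{r+1}-\binom r2$.  By Lemma \ref{lem:opp} we have $e(r)\geq0$.

\begin{lemma}\label{lem:five}
We have $e(4)\geq1$.
\end{lemma}

\begin{proof}
Consider the members of $F_5$ given by
\[
  f=(1\,4)(2\,3)(1\,5)(2\,4)
  \quad\text{and}\quad
  f'=(2\,5)(3\,4)(1\,2)(3\,5).
\]
Consecutive factors of $f$ commute, so $f$ has three neighbours, obtained by
exchanging positions $i$ and $i+1$ for $i=1,2,3$.  The table lists the first $i$
factors of $f$, the first $i$ factors of its $i$th neighbour, and the first $4-i$
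factors of $f'$.
\[
\begin{array}{c|l|l|l}
  i & f & i\text{th neighbour} & f'\\ \hline
  1 & 14 & 23 & 25,\ 34,\ 12\\
  2 & 14,\ 23 & 14,\ 15 & 25,\ 34\\
  3 & 14,\ 23,\ 15 & 14,\ 23,\ 24 & 25
\end{array}
\]
In every row, each of the two middle entries forms a spanning tree with the last
entry.  So all three neighbours of $f$ are opposite to $f'$.  By Lemma
\ref{lem:opp}, we obtain $d(f,f')\geq1+6$.
\end{proof}

\begin{lemma}\label{lem:super}
For $p,q\geq1$, we have $e(p+q)\geq e(p)+e(q)$.
\end{lemma}

\begin{proof}
Let $n=p+q+1$ and $X=\{1,\ldots,p+1\}$.  We identify factorisations with chains
by Theorem \ref{thm:biane}.  A noncrossing partition of $[n]$ has a
\emph{restriction} to $X$.  It also has a \emph{quotient}, obtained by merging
all blocks that meet $X$ and shrinking $X$ to the single point $p+1$.  Both are
noncrossing, the quotient because $X$ is an interval.

Each step of a maximal chain $f$ merges two blocks.  If both meet $X$, the step
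changes only the restriction, and we give it type $1$.  Otherwise it changes only
the quotient, and we give it type $2$.  Thus $f$ determines a maximal chain of
restrictions $f_X\in F_{p+1}$, a maximal chain of quotients $f^X\in F_{q+1}$, and
a word of types with $p$ ones and $q$ twos.

Suppose that we change one element of $f$.  If the two steps beside it have the
same type, then the word is fixed, one of $f_X$ and $f^X$ is fixed, and the other
changes in at most one element.  If they have different types, then $f_X$ and
$f^X$ are fixed, and the word changes by at most one adjacent exchange.  So if
$f$ has the word $1^p2^q$ and $f'$ has the word $2^q1^p$, then
\[
  d(f,f')\geq d(f_X,f'_X)+d(f^X,(f')^X)+pq.
\]

Subject to these words, the four smaller chains can be prescribed freely.  For
$f$, first carry out $f_X$ on $X$, and then carry out $f^X$, treating $X$ as one
point.  For $f'$, first carry out $(f')^X$ on $\{p+1,\ldots,n\}$, and then carry
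out $f'_X$, treating that interval as one point.  Choosing pairs at maximum
distance gives
\[
  \diam\Hu_{n}\geq\diam\Hu_{p+1}+\diam\Hu_{q+1}+pq.
\]
The lemma follows, since $\binom{p+q}{2}=\binom p2+\binom q2+pq$.
\end{proof}

Lemmas \ref{lem:five} and \ref{lem:super} give
$e(n-1)\geq\lfloor(n-1)/4\rfloor$, which completes the proof of Theorem
\ref{thm:main}.

\section{The reflection groups of types $B$ and $D$}\label{sec:BD}

We reduce both types to Lemma \ref{lem:sort}, at a cost that is linear in the
rank.  The reflections of $B_n$ are the sign changes $t_x$, for $x\in[n]$, and
the signed transpositions $(x\,y)^+$ and $(x\,y)^-$.  We fix a Coxeter element
$c$ of $B_n$ whose underlying permutation is $c_n$.  It changes an odd number of
signs.  We let $D_{n+1}$ act on $\{0\}\cup[n]$, with Coxeter element $ct_0$.  Its
reflections are the signed transpositions.

\begin{lemma}\label{lem:BD}
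Let $W$ be $B_n$ or $D_{n+1}$.  To each vertex $f$ of $\Hu(W)$ we can assign
$\bar f\in F_n$, and to each order $\prec$ on $[n]$ a vertex $N_\prec$ of
$\Hu(W)$, so that
\[
  d(f,N_\prec)\leq\inv_\prec(\bar f)+5n.
\]
\end{lemma}

\begin{proof}
First let $W=B_n$.  At least $n-1$ factors of $f$ are signed transpositions,
because the underlying product is $c_n$.  At least one is a sign change, because
a signed transposition changes an even number of signs.  So there is exactly one
sign change, and the other factors have an underlying factorisation
$\bar f\in F_n$.  We proceed in three stages.

\textbf{Stage 1:} Move the sign change to the last position, leaving the other
factors as they are.  This takes at most $n-1$ moves.

\textbf{Stage 2:} Apply to the first $n-1$ factors the $\inv_\prec(\bar f)$ moves
of Lemma \ref{lem:sort}.  Their underlying factorisation becomes $M_\prec$.

\textbf{Stage 3:} Move the sign change to the first position in $n-1$ moves, as
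follows.  Suppose that it is $t_x$, and that the factor to its left is
$s=(a\,b)^\pm$ with $a\prec b$.  If $x=b$, replace $(s,t_x)$ by $(t_a,s)$.
Otherwise replace it by $(t_x,s^{t_x})$.  From right to left, the symbols $b$ run
in decreasing order through all symbols except the least.  By induction,
$x\preceq b$ before each move and $x\prec b$ after it.  Hence $x$ ends as the
least symbol.

The resulting vertex does not depend on $f$.  Indeed, its last factor is the only
one containing the largest symbol, so the sign of that factor is determined by
$c$.  Cancelling it and repeating the argument determines all the signs.  We call
this vertex $N_\prec$.

Now let $W=D_{n+1}$.  Push the first factor containing $0$ to the right using the
moves \eqref{eq:push}, until the next factor has the same underlying
transposition $(0\,x)$.  This happens after at most $n$ moves.  If it did not,
then $0$ would end up in exactly one factor, and the underlying product would not
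fix $0$.  The two factors are distinct because their roots are independent, so
their product is $t_0t_x$.

The other $n-1$ factors have underlying product $c_n$.  They therefore form a
tree on $[n]$, and none of them contains $0$.  Replacing the two special factors
by $t_x$ gives a vertex of $\Hu(B_n)$, which defines $\bar f$.  We carry out
Stages 1--3 with the two special factors travelling together, so that each move
of Stages 1 and 3 becomes two moves.  One last move puts the two special factors
in a prescribed order.  The total number of moves is at most
$\inv_\prec(\bar f)+n+4(n-1)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
The lower bound is Lemma \ref{lem:opp}.  In Lemma \ref{lem:BD} we have $n\leq r$
and $\inv_\prec(\bar f)\leq\binom{n-1}{2}$, which gives the upper bound on the
radius.  For the diameter, take vertices $f$ and $f'$, choose $\prec$ for
$\bar f$ and $\bar f'$ as in \eqref{eq:upper}, and pass through $N_\prec$.
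\end{proof}

\section{Factorisations of higher genus}\label{sec:genus}

Proposition \ref{prop:order} holds in every genus, so it remains to extend Lemma
\ref{lem:sort}.  Call two equal consecutive factors a \emph{twin}.  A twin can
pass a neighbouring factor $\tau$ in two moves that leave $\tau$ unchanged, and
we may choose whether or not the twin is conjugated by $\tau$.  Let $M_{\prec,g}$
consist of $M_\prec$ followed by $2g$ copies of its first factor.

\begin{lemma}\label{lem:sortg}
For every $f\in F_{n,g}$ and every order $\prec$, we have
$d(f,M_{\prec,g})\leq\inv_\prec(f)+O(gm)$, where $m=n-1+2g$.
\end{lemma}

\begin{proof}
We keep the factorisation in three consecutive parts: an active part, a finished
part, and a list of parked twins.  The product of the active part is always a
full cycle on the symbols that remain.  At first all of $f$ is active.

\textbf{Stage 1:} This stage has $n-1$ rounds.  In each round, let $x$ be the
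largest remaining symbol.  We carry to the right a \emph{load} $L$, which
consists of one or two copies of a transposition $(x\,y)$.  No factor to the left
of $L$ contains $x$.  Initially $L$ is the first factor containing $x$.  Let
$\tau$ be the active factor following $L$.
\begin{enumerate}
\item[(a)] If $\tau$ does not contain $x$, replace $(L,\tau)$ by $(\tau,L^\tau)$.
  This takes $|L|$ moves.
\item[(b)] If $\tau=(x\,z)$ with $z\neq y$, and $|L|=1$, apply the second move of
  \eqref{eq:push}.
\item[(c)] If $\tau=(x\,z)$ with $z\neq y$, and $|L|=2$, move the twin $L$ past
  $\tau$ and back, conjugating it once.  In four moves this gives
  $((y\,z),(y\,z),(x\,z))$, and the new load is $(x\,z)$.
\item[(d)] If $\tau=(x\,y)$ and $|L|=1$, add $\tau$ to the load.
\item[(e)] If $\tau=(x\,y)$ and $|L|=2$, move the last two of these three equal
  factors to the end of the factorisation and park them.
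\end{enumerate}
When $L$ reaches the end of the active part it has one factor, since the active
product does not fix $x$.  We transfer this factor to the finished part.  The
remaining active product is a full cycle on the remaining symbols.  After the
last round the finished part is $M_\prec$, and $g$ twins are parked.

We now count the moves.  The first factor of $L$ is the link with label $x$, and
its second factor, if any, is a spare.  A step in which $\tau$ is a link lowers
$\inv_\prec$ by one, and the other steps leave the word of labels unchanged.  So
the steps in which $|L|=1$ and $\tau$ is a link cost at most $\inv_\prec(f)$
moves in all.  Step (e) occurs $g$ times and costs $O(m)$ moves each time.  Every
other step costs at most four moves, so it suffices to show that there are
$O(gn)$ of them.

In each round at most $2g$ steps have a spare $\tau$.  Each step (c) is preceded
by its own step (d), so at most $2g$ steps of a round are of type (c).  Over all
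rounds, these two kinds account for at most $4gn$ steps.

What is left is the steps of type (a) in which $|L|=2$ and $\tau$ is a link.  Let
$\Pi$ count the pairs that consist of a spare and a later link.  Initially
$\Pi\leq2gn$.  Each step under consideration lowers $\Pi$ by one.  A step in
which $|L|=1$ and $\tau$ is a link fixes $\Pi$.  Each of the at most $4gn$ steps
of the previous paragraph raises $\Pi$ by at most two, because it either
rearranges at most three consecutive factors or parks two spares.  Hence at most
$10gn$ steps are left.

\textbf{Stage 2:} In $O(m)$ moves a parked twin can travel to the front and
return.  On such a trip we may conjugate it by any subsequence of $M_\prec$, read
from right to left.  Let $(x_0\,x_1)$ be the first factor of $M_\prec$, where
$x_0$ is the least symbol.  The path in $T(M_\prec)$ from any symbol to $x_0$
uses factors in right-to-left order.

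One trip therefore turns the transposition of the twin into $(x_0\,v)$ for some
$v$.  On a second trip we follow the path from $v$ to $x_0$ but omit its last
edge.  This gives a transposition $(x_0\,u)$ that is a factor of $M_\prec$.  If
$u\neq x_1$, two more trips conjugate it first by $(x_0\,x_1)$ and then by
$(x_0\,u)$, which gives $(x_0\,x_1)$.  Treating all $g$ twins in this way takes
$O(gm)$ moves and ends at $M_{\prec,g}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $f,f'\in F_{n,g}$.  By Lemmas \ref{lem:embed} and \ref{lem:forest},
Proposition \ref{prop:order} applies with $h=O(\sqrt{(g+1)n})$.  The upper bound
follows by passing through $M_{\prec,g}$ and using Lemma \ref{lem:sortg}.

For the lower bound, fix an order $\prec$ and take $f\in F_n$ opposite to
$M_\prec$.  By Lemmas \ref{lem:sort} and \ref{lem:opp}, we have
$\inv_\prec(f)=\binom{n-1}{2}$.  Appending $2g$ copies of $(1\,2)$ to $f$ does
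not change its labels.  By \eqref{eq:lip}, the result is at distance at least
$\binom{n-1}{2}$ from $M_{\prec,g}$.
\end{proof}

\section{Open problems}\label{sec:open}

By Lemma \ref{lem:super} and Fekete's lemma, the ratio $e(r)/r$ tends to its
supremum, which lies in $[1/4,\infty]$.  A linear error term, as conjectured by
Adin and Roichman, is equivalent to this supremum being finite.  Theorem
\ref{thm:main} gives only $e(r)=O(r^{3/2})$.

\begin{question}
What is the order of growth of $\diam\Hu_n-\binom{n-1}{2}$?
\end{question}

The lower bound $\binom r2$ on the radius is attained in type $A$.  In the other
two families, Theorem \ref{thm:BD} leaves a linear gap.

\begin{question}
What is the exact radius of $\Hu(W)$ in types $B$ and $D$?
\end{question}

When $g$ is proportional to $n$, Theorem \ref{thm:sep} no longer provides small
separators, and the two bounds in Theorem \ref{thm:genus} differ by a constant
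factor.

\begin{question}
If $g/n$ tends to a positive constant, does $n^{-2}\diam\Hu_{n,g}$ converge, and
to what limit?
\end{question}

\begin{thebibliography}{GHT84}

\bibitem[AR14]{AR}
R.~M. Adin and Y.~Roichman.
On maximal chains in the non-crossing partition lattice.
\emph{J. Combin. Theory Ser. A}, 125:18--46, 2014.

\bibitem[Bia97]{biane}
P.~Biane.
Some properties of crossings and partitions.
\emph{Discrete Math.}, 175:41--53, 1997.

\bibitem[Bj\"o80]{bjorner}
A.~Bj\"orner.
Shellable and Cohen--Macaulay partially ordered sets.
\emph{Trans. Amer. Math. Soc.}, 260:159--183, 1980.

\bibitem[CLR24]{CLR}
J.~Campion Loth and A.~Rattan.
Centrality of star and monotone factorisations.
arXiv:2403.08354, 2024.

\bibitem[Car72]{carter}
R.~W. Carter.
Conjugacy classes in the Weyl group.
\emph{Compositio Math.}, 25:1--59, 1972.

\bibitem[Cle73]{clebsch}
A.~Clebsch.
Zur Theorie der Riemann'schen Fl\"ache.
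\emph{Math. Ann.}, 6:216--230, 1873.

\bibitem[DK15]{DK}
N.~Do and M.~Karev.
Monotone orbifold Hurwitz numbers.
arXiv:1505.06503, 2015.

\bibitem[Geo73]{george}
A.~George.
Nested dissection of a regular finite element mesh.
\emph{SIAM J. Numer. Anal.}, 10:345--363, 1973.

\bibitem[GHT84]{GHT}
J.~R. Gilbert, J.~P. Hutchinson, and R.~E. Tarjan.
A separator theorem for graphs of bounded genus.
\emph{J. Algorithms}, 5:391--407, 1984.

\bibitem[GY02]{GY}
I.~Goulden and A.~Yong.
Tree-like properties of cycle factorizations.
\emph{J. Combin. Theory Ser. A}, 98:106--117, 2002.

\bibitem[HS18]{HS}
J.~Heller and P.~Schwer.
Generalized non-crossing partitions and buildings.
\emph{Electron. J. Combin.}, 25(1), 2018.

\bibitem[Juc74]{jucys}
A.-A.~A. Jucys.
Symmetric polynomials and the center of the symmetric group ring.
\emph{Rep. Math. Phys.}, 5:107--112, 1974.

\bibitem[LRT79]{LRT}
R.~J. Lipton, D.~J. Rose, and R.~E. Tarjan.
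Generalized nested dissection.
\emph{SIAM J. Numer. Anal.}, 16:346--358, 1979.

\bibitem[LT79]{LT}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36:177--189, 1979.

\bibitem[Sta97]{stanley}
R.~P. Stanley.
Parking functions and noncrossing partitions.
\emph{Electron. J. Combin.}, 4(2):R20, 1997.

\end{thebibliography}

\end{document}
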